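\documentclass[a4paper]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\numberwithin{equation}{section}

\newcommand{\calU}{{\mathcal{U}}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ca}{$C^*$-algebra}
\newcommand{\stHom}{$\ast$-ho\-mo\-mor\-phism}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that central pureness characterizes $\calZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L35, 46L80}

\begin{document}

\begin{abstract}
Perera, Thiel and Vilalta characterized $\calZ$-stability of a separable \ca{} by pureness of either of its two central sequence algebras, and they extended this to nonseparable algebras.
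We derive both theorems directly from the basic properties of $\calZ$ and Elliott's intertwining argument.

The main step is to write the dimension-drop algebra $Z_{n,n+1}$ as the sum of a unitized matrix cone and an ideal.
Homomorphisms out of it can then be defined by a one-line formula.
\end{abstract}

\maketitle

\section{Introduction}

A \ca{} $A$ is \emph{$\calZ$-stable} if $A\cong A\otimes\calZ$, where $\calZ$ is the Jiang-Su algebra \cite{JS99}.
Following Winter \cite{Win12}, it is \emph{pure} if its Cuntz semigroup is almost unperforated and almost divisible.
The first property implies the second by work of R{\o}rdam \cite{Ror04}.
The converse fails in general, although it is now known for simple, separable, nuclear algebras \cite{EHSSTW26}.

The difference disappears at the level of central sequences.
Kirchberg and R{\o}rdam \cite{KR15} characterized $\calZ$-stability of unital, separable algebras by a strong divisibility property of the central sequence algebra, and Perera, Thiel and Vilalta \cite{PTV25} proved the two theorems below.
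Fix a free ultrafilter $\calU$ on $\NN$.
For a sub-\ca{} $B$ of the ultrapower $A_\calU$, let $B^\perp\cap A_\calU$ be its two-sided annihilator and, as in \cite{Kir06}, set
\[
F(B,A):=(B'\cap A_\calU)/(B^\perp\cap A_\calU), \qquad F(A):=F(A,A).
\]

\begin{thmIntro}[see \ref{prp:Main}]
\label{thmA}
For a separable \ca{} $A$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A$ is $\calZ$-stable.
\item $A'\cap A_\calU$ is pure.
\item $F(A)$ is pure.
\end{enumerate}
\end{thmIntro}

One calls $A$ \emph{separably $\calZ$-stable} if each of its separable subsets lies in a separable, $\calZ$-stable sub-\ca.

\begin{thmIntro}[see \ref{prp:MainNonsep}]
\label{thmB}
For an arbitrary \ca{} $A$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A$ is separably $\calZ$-stable.
\item $B'\cap A_\calU$ is pure for all separable sub-\ca{s} $B\subseteq A_\calU$.
\item $F(B,A)$ is pure for all separable sub-\ca{s} $B\subseteq A_\calU$.
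\end{enumerate}
\end{thmIntro}

This paper gives a simpler proof of both results.
Besides elementary facts on Cuntz comparison, we quote only the basic properties of $\calZ$ from \cite{JS99} and the one-sided intertwining theorem.

The proof of `(3)$\Rightarrow$(1)' in \cite{PTV25} uses quasitraces to verify a criterion of R{\o}rdam and Winter \cite[Proposition~5.1]{RW10}, which yields a map $Z_{2,3}\to F(A)$.
Reindexing and the Dadarlat-Toms theorem on infinite tensor powers \cite{DT09} then give a copy of $\calZ$ in $F(A)$, and an intertwining finishes the argument.
The character criterion of \cite{Ope26} strengthens this implication for unital algebras, but it also relies on the R{\o}rdam-Winter criterion and on \cite{DT09}.
The shortest route that we know through the literature combines \cite[Proposition~4.9]{NR16} with \cite[Proposition~5.1]{Naw13}.
It avoids \cite{DT09} by using all the algebras $Z_{n,n+1}$, and its main technical ingredient is again the R{\o}rdam-Winter criterion.

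We keep the outline of this last route and simplify its steps.
Existing proofs of the criterion either construct two commuting order zero maps by means of a flip homotopy inside the target algebra (\cite{RW10}, \cite[Section~3]{Ope26}), or determine the irreducible representations of a universal \ca{} \cite[Proposition~2.1]{Sat10}.
We write $Z_{n,n+1}$ as a subalgebra plus an ideal, after which there is a single identity to check (Lemma~\ref{prp:Glue}).
Quasitraces are replaced by iterating one inequality in the Cuntz semigroup (Proposition~\ref{prp:PureDimDrop}).
The intertwining uses one dimension-drop algebra at a time, so we never have to embed $\calZ$ into $F(A)$ (Proposition~\ref{prp:Absorb}).

For `(1)$\Rightarrow$(2)', it is shown in \cite{PTV25} that $B'\cap A_\calU$ is separably $\calZ$-stable, using that this property is axiomatizable and passes to hereditary subalgebras and to extensions \cite{TW07,FS24}.
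None of this is needed if one lets $\calZ$ act by multipliers (Lemma~\ref{prp:Factor}).

\section{Absorption of the Jiang-Su algebra}
\label{sec:Absorb}

In this section, we give a sufficient condition for $\calZ$-stability (Corollary~\ref{prp:AbsorbF}) and a necessary one (Lemma~\ref{prp:Factor}).
For $p,q\geq 1$, the \emph{dimension-drop algebra} is
\[
Z_{p,q}:=\big\{f\in C([0,1],M_p\otimes M_q) : f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\big\}.
\]
It is \emph{prime} if $p$ and $q$ are coprime.
We use the following results of Jiang and Su \cite{JS99}; for the embeddings in (Z1), see also \cite[Theorem~2.1]{Ror04}.
\begin{enumerate}[{\rm (Z1)}]
\item
There are unital subalgebras $Z_1\subseteq Z_2\subseteq\cdots\subseteq\calZ$ with dense union, each isomorphic to a prime dimension-drop algebra.
In particular, $\calZ$ is nuclear.
Every prime dimension-drop algebra embeds unitally into $\calZ$.
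\item
We have $\calZ\cong\calZ\otimes\calZ\cong\calZ^{\otimes\infty}$, and the maps $z\mapsto 1\otimes z$ and $z\mapsto z\otimes 1$ from $\calZ$ to $\calZ\otimes\calZ$ are approximately unitarily equivalent.
\end{enumerate}

It is a well-known consequence of (Z1) that the unitary group of $\calZ$ is connected.
Indeed, it suffices to see this for a prime $Z_{p,q}$.
Up to multiplication by an exponential, a unitary in $Z_{p,q}$ is a loop based at $1$, and such loops are classified up to homotopy by the winding number of their determinant.
Loops in $M_p\otimes 1$ or in $1\otimes M_q$ can be contracted through unitaries of $Z_{p,q}$, since one endpoint is free to move.
They realize the winding numbers $q$ and $p$, which generate $\mathbb{Z}$.

We also use the following form of Elliott's intertwining argument.

\begin{thm}[{\cite[Proposition~2.3.5]{Ror02}}]
\label{prp:Intertwine}
Let $B\subseteq E$ be separable \ca{s}.
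Suppose that for all finite sets $S\subseteq B$ and $T\subseteq E$ and all $\varepsilon>0$, some unitary $u$ in the unitization of $E$ satisfies $\|ubu^*-b\|<\varepsilon$ for $b\in S$ and $\dist(uxu^*,B)<\varepsilon$ for $x\in T$.
Then $B\cong E$.
\end{thm}

The next result is a variant of the criteria of Toms and Winter \cite[Theorem~2.3]{TW07}, \cite[Proposition~2.2]{TW08}, and the proof is a local form of their half-flip argument.
We allow the domain to grow with $k$ in order to cover the nonseparable case as well.

\begin{prp}
\label{prp:Absorb}
Let $B$ be a separable \ca{}, and let $B_1\subseteq B_2\subseteq\cdots$ be sub-\ca{s} with dense union.
Suppose that for each $k$ there is a \stHom{} $\sigma_k\colon B_k\otimes Z_k\to B_\calU$ with $\sigma_k(b\otimes 1)=b$ for $b\in B_k$.
Then $B$ is $\calZ$-stable.
\end{prp}
\begin{proof}
Let $S\subseteq\bigcup_kB_k$ and $G\subseteq\bigcup_kZ_k$ be finite sets of contractions with $1\in G$, and let $\varepsilon>0$.
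By (Z2) and connectedness, there is a unitary $w=\prod_{j=1}^r\exp(ih_j)$, with $h_j\in\calZ\otimes\calZ$ self-adjoint, such that $\|w(1\otimes z)w^*-z\otimes 1\|<\varepsilon$ for $z\in G$.
After perturbing the $h_j$, we find $k$ with $S\subseteq B_k$, $G\subseteq Z_k$ and $h_1,\ldots,h_r\in Z_k\otimes\calZ$.

As $e$ runs through an approximate unit of $B_k$, the unitaries $w_e:=\prod_j\exp(ie\otimes h_j)$ in the unitization of $B_k\otimes Z_k\otimes\calZ$ converge strictly to $1\otimes w$.
Thus, for some $e$,
\[
\|w_e(b\otimes 1\otimes z)w_e^*-b\otimes z\otimes 1\|<\varepsilon
\qquad (b\in S,\ z\in G).
\]
Apply $\sigma_k\otimes\mathrm{id}_\calZ$ followed by the canonical map $B_\calU\otimes\calZ\to(B\otimes\calZ)_\calU$.
The image of $w_e$ is a product of exponentials, so it is represented by a sequence of unitaries $u_n$ in the unitization of $B\otimes\calZ$.
Represent $\sigma_k(b\otimes z)$ by a sequence $(c_n^{b,z})_n$ in $B$, taking $c_n^{b,1}=b$.
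For $\calU$-almost all $n$, we get
\[
\|u_n(b\otimes z)u_n^*-c_n^{b,z}\otimes 1\|<\varepsilon
\qquad (b\in S,\ z\in G).
\]
By linearity and density, Theorem~\ref{prp:Intertwine} applies to $B\otimes 1\subseteq B\otimes\calZ$.
\end{proof}

If $B\subseteq A$ is separable, then a sequential approximate unit of $B$ defines an element of $B'\cap A_\calU$ that acts as a unit on $B$.
Its class is a unit for $F(B,A)$.
(We count the zero algebra as unital.)
Part~(1) below is due to Nawata \cite[Proposition~5.1]{Naw13}.

\begin{cor}
\label{prp:AbsorbF}
Let $A$ be a \ca.
\begin{enumerate}[{\rm (1)}]
\item
If $A$ is separable and every $Z_{n,n+1}$ maps unitally to $F(A)$, then $A$ is $\calZ$-stable.
\item
If every $Z_{n,n+1}$ maps unitally to $F(B,A)$ for every separable sub-\ca{} $B\subseteq A$, then $A$ is separably $\calZ$-stable.
\end{enumerate}
\end{cor}
\begin{proof}
Given coprime $p$ and $q$, choose $n\geq 1$ with $p\mid n$ and $q\mid n+1$.
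Unital embeddings $M_p\to M_n$ and $M_q\to M_{n+1}$ induce a unital embedding $Z_{p,q}\to Z_{n,n+1}$.
The hypotheses therefore provide unital \stHom{s} $\psi\colon Z_k\to F(B,A)$ for all $k$, with $B=A$ in case~(1).
Since $Z_k$ is nuclear, such a map gives a \stHom{}
\[
B\otimes Z_k\to A_\calU,\qquad b\otimes z\mapsto bx,
\]
where $x\in B'\cap A_\calU$ is any lift of $\psi(z)$.
It sends $b\otimes 1$ to $b$.

For~(1), apply Proposition~\ref{prp:Absorb} with $B_k=A$.
For~(2), start with any separable $B_1\subseteq A$.
Given $B_k$, take $\sigma_k\colon B_k\otimes Z_k\to A_\calU$ as above.
Its range is separable, and hence lies in $(B_{k+1})_\calU$ for some separable $B_{k+1}$ with $B_k\subseteq B_{k+1}\subseteq A$.
By Proposition~\ref{prp:Absorb}, the closure of $\bigcup_kB_k$ is $\calZ$-stable.
\end{proof}

The necessary condition comes from the usual reindexing argument for unital algebras (see, for example, \cite{FHRT17}), carried out in a multiplier algebra.

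\begin{lma}
\label{prp:Factor}
Let $A$ be separably $\calZ$-stable, and let $B\subseteq A_\calU$ and $E\subseteq B'\cap A_\calU$ be separable sub-\ca{s}.
Then there is a \stHom{} $\sigma\colon E\otimes\calZ\to B'\cap A_\calU$ with $\sigma(x\otimes 1)=x$ for $x\in E$.
\end{lma}
\begin{proof}
Choose sequences $(x^{(j)}_n)_n$, for $j\in\NN$, that represent a dense subset of $B\cup E$.
All their entries lie in a separable, $\calZ$-stable subalgebra $A_0\subseteq A$.
The tensor factors in $A_0\cong A_0\otimes\calZ^{\otimes\infty}$ give unital \stHom{s} $\theta_n\colon\calZ\to M(A_0)$ such that $\sup_{\|z\|\leq 1}\|[\theta_n(z),a]\|\to 0$ for each $a\in A_0$.
Passing to a subsequence of $(\theta_n)_n$, we arrange that $\|[\theta_n(z),x_n^{(j)}]\|\leq\|z\|/n$ for $j\leq n$.
The range of the induced map $\theta\colon\calZ\to M(A_0)_\calU$ then commutes with $B$ and $E$.
Since $(A_0)_\calU$ is an ideal in $M(A_0)_\calU$, the formula $\sigma(x\otimes z):=x\theta(z)$ defines a \stHom{} with values in $B'\cap(A_0)_\calU\subseteq B'\cap A_\calU$.
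\end{proof}

\section{Homomorphisms from dimension-drop algebras}
\label{sec:DimDrop}

In this section, we map $Z_{n,n+1}$ unitally to any unital, pure \ca{} (Proposition~\ref{prp:PureDimDrop}).

Let $P$ be a \ca.
For $a,b\in(P\otimes\calK)_+$, write $a\precsim b$ if $a$ is a limit of elements $r^*br$.
The resulting equivalence classes $[a]$ form the ordered semigroup $\Cu(P)$, with addition given by direct sum; see \cite{APT11}.
We have $[x^*x]=[xx^*]$, and $[a+b]\leq[a]+[b]$ with equality if $ab=0$.
The relation $x'\ll[a]$ holds exactly when $x'\leq[(a-\varepsilon)_+]$ for some $\varepsilon>0$.
The algebra $P$ is \emph{pure} if $\Cu(P)$ has the following two properties for all $n\geq 1$:
\begin{itemize}
\item \emph{almost unperforation}: $(n+1)x\leq ny$ implies $x\leq y$;
\item \emph{almost divisibility}: if $x'\ll x$, then $ny\leq x$ and $x'\leq(n+1)y$ for some $y$.
\end{itemize}

We write $\her(a)$ for the hereditary subalgebra generated by a positive element $a$, and we recall two standard facts.
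\begin{enumerate}[{\rm (H1)}]
\item
If $a,b\in P_+$ satisfy $a\precsim b$ and $\varepsilon>0$, then there is $v\in P$ with $v^*v=(a-\varepsilon)_+$ and $vv^*\in\her(b)$; see \cite[Proposition~2.4]{Ror92}.
\item
Let $x_1,\ldots,x_m\in P$ satisfy $x_i^*x_j=\delta_{ij}a$, and let $x_i=u_ia^{1/2}$ be the polar decompositions in $P^{**}$.
Then $u_i^*u_j$ is $\delta_{ij}$ times the support projection of $a$, and $u_i\her(a)\subseteq\overline{x_iP}$.
Hence $b\otimes e_{ij}\mapsto u_ibu_j^*$ is a \stHom{} $\her(a)\otimes M_m\to P$, and $[u_ibu_i^*]=[b]$ for $b\in\her(a)_+$.
\end{enumerate}

We now describe the picture of $Z_{n,n+1}$ on which our proof is based.
It is implicit in the formulas for generators in \cite[Section~2]{Sat10}, which go back to \cite{Ror04,RW10}.
Index the matrix units of $M_n$ by $1,\ldots,n$ and those of $M_{n+1}$ by $0,\ldots,n$, and let $t$ be the identity function on $[0,1]$.
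Consider the unitized cone over $M_n$ and its ideal
\[
C_n:=\{f\in C([0,1],M_n):f(0)\in\CC 1\},\qquad J_n:=\{f\in C_n:f(1)=0\}.
\]
Define a unital \stHom{} $\rho\colon M_n\to M_n\otimes M_{n+1}$ by
\[
\rho(x):=x\otimes e_{00}+1\otimes(0\oplus x),
\]
and set
\[
D_n:=\big\{g\in C([0,1],M_n\otimes M_{n+1}) : g(0)\in 1\otimes M_{n+1},\ g(1)\in\rho(M_n)\big\}.
\]
Some unitary conjugates $\rho$ to the map $x\mapsto x\otimes 1$.
Conjugating by a path from $1$ to this unitary and reversing the interval, we see that $D_n\cong Z_{n,n+1}$.

The formula
\[
\iota(f):=f\otimes e_{00}+1\otimes(0\oplus f(1))
\]
defines a unital \stHom{} $\iota\colon C_n\to D_n$ with $\iota(f)(1)=\rho(f(1))$.
The functions in $D_n$ that vanish at $1$ form the ideal $J_n\otimes M_{n+1}$.
Therefore
\begin{equation}
\label{eq:Sum}
D_n=\iota(C_n)+J_n\otimes M_{n+1}.
\end{equation}

The statement of the next lemma is due to R{\o}rdam and Winter \cite[Proposition~5.1]{RW10}.
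We prove it by defining the map on each summand of~\eqref{eq:Sum}, a device familiar from the study of extensions (compare \cite{ELP99}).

\begin{lma}
\label{prp:Glue}
Let $P$ be a unital \ca, let $\alpha\colon C_n\to P$ be a unital \stHom, and let $v\in P$ satisfy
\[
v^*v=\alpha(1-t),\qquad \alpha(te_{11})v=v.
\]
Then there is a unital \stHom{} $Z_{n,n+1}\cong D_n\to P$.
\end{lma}
\begin{proof}
Set $d:=\alpha(1-t)$, so that $\alpha(J_n)\subseteq\her(d)$.
From $0\leq d\leq 1-\alpha(te_{11})$ we get $dv=0$.
Hence $\alpha(f)v$ depends only on $f(1)$.
The elements $v_j:=\alpha(te_{j1})v$ thus satisfy
\begin{equation}
\label{eq:Action}
\alpha(f)v_j=\sum_{i=1}^nf(1)_{ij}\,v_i\qquad(f\in C_n,\ 1\leq j\leq n).
\end{equation}
Put $v_0:=d^{1/2}$.
Taking $f=te_{1i}$ and $f=(1-t)^{1/2}$ in~\eqref{eq:Action}, we find that $v_i^*v_j=\delta_{ij}d$ for $0\leq i,j\leq n$.
Let $v_j=u_jd^{1/2}$ be the polar decompositions.
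By~(H2), we have a \stHom{}
\[
\beta\colon J_n\otimes M_{n+1}\to P,\qquad \beta(g\otimes e_{ij}):=u_i\alpha(g)u_j^*.
\]
Here $u_0$ is the support projection of $d$, so it acts as a unit on $\alpha(J_n)$.
We claim that
\begin{equation}
\label{eq:Module}
\alpha(f)\beta(y)=\beta(\iota(f)y)\qquad(f\in C_n,\ y\in J_n\otimes M_{n+1}).
\end{equation}
We may take $y=g\otimes e_{jk}$.
If $j=0$, both sides equal $\alpha(fg)u_k^*$.
If $j\geq 1$, both sides equal $\sum_{i=1}^nf(1)_{ij}\,u_i\alpha(g)u_k^*$.
Indeed, $u_i$ is the strong limit of $v_i(d+\delta)^{-1/2}$ as $\delta\downarrow 0$, so~\eqref{eq:Action} also holds for the $u_i$.

Using~\eqref{eq:Sum}, define $\Phi\colon D_n\to P$ by
\[
\Phi(\iota(f)+y):=\alpha(f)+\beta(y).
\]
If $\iota(f)$ lies in $J_n\otimes M_{n+1}$, then $f(1)=0$, so $\iota(f)=f\otimes e_{00}$ and $\beta(\iota(f))=\alpha(f)$.
Hence $\Phi$ is well defined.
It is linear, unital and $\ast$-preserving, and it is multiplicative by~\eqref{eq:Module} and its adjoint.
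\end{proof}

The following result is due to Ng and Robert \cite[Proposition~4.9]{NR16}.
As in the version of their argument given in \cite{PTV25}, we divide the unit into $2n$ pieces and pair them up.

\begin{prp}
\label{prp:PureDimDrop}
Let $P$ be a unital, pure \ca{} and let $n\geq 1$.
Then there is a unital \stHom{} $Z_{n,n+1}\to P$.
\end{prp}
\begin{proof}
View $P$ as a corner of $P\otimes\calK$, and set $m:=2n$.
Since $[1]\ll[1]$, there are $c\in(P\otimes\calK)_+$ and $\varepsilon>0$ with $m[c]\leq[1]\leq(m+1)[(c-\varepsilon)_+]$.
After rescaling $c$, we may assume that $\varepsilon=3$.
Set $a:=(c-1)_+$.
Applying~(H1) to $c^{\oplus m}\precsim 1_P\oplus 0$ in $M_m(P\otimes\calK)$ gives a row $(x_1,\ldots,x_m)$ with $x_i^*x_j=\delta_{ij}a$ and $1_Px_i=x_i$.
The associated \stHom{} from~(H2) takes values in the corner $P$, and we denote it by $\gamma\colon\her(a)\otimes M_m\to P$.
Using functional calculus in $P$ for $h$, set
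\[
h:=\gamma(a\otimes 1_m),\qquad x:=[(2-h)_+],\qquad y:=[(a-2)_+]=[(c-3)_+].
\]

The element $(h-2)_+$ has class $my$ and is orthogonal to $(2-h)_+$.
Thus
\[
x+my\leq[1]\leq y+my.
\]
By induction, $kx+my\leq ky+my$ for all $k\geq 1$.
For $k=m+2$ this gives $(m+2)x\leq(m+1)(2y)$, and so $x\leq 2y$ by almost unperforation.

Identify $M_m$ with $M_n\otimes M_2$.
Then $b:=\gamma((a-2)_+\otimes e_{11}\otimes 1_2)$ has class $2y$, and hence $(2-h)_+\precsim b$.
Cutting down by $1$ in~(H1), we obtain $v\in P$ with $v^*v=(1-h)_+$ and $vv^*\in\her(b)$.
Let $\alpha\colon C_n\to P$ be the unital extension of
\[
C_0((0,1])\otimes M_n\to P,\qquad g\otimes z\mapsto\gamma\big(g(\min(a,1))\otimes z\otimes 1_2\big).
\]
Then $\alpha(1-t)=1-\min(h,1)=v^*v$.
Moreover $\alpha(te_{11})b=b$, which implies $\alpha(te_{11})v=v$.
Now apply Lemma~\ref{prp:Glue}.
\end{proof}

The same picture of $Z_{n,n+1}$ also recovers \cite[Lemma~4.2]{Ror04}.

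\begin{lma}
\label{prp:DivZ}
For each $n\geq 1$ there is $z\in\calZ_+$ with $n[z]\leq[1]\leq(n+1)[z]$.
\end{lma}
\begin{proof}
By~(Z1), it suffices to find $z$ in $D_n$.
Take $z:=\iota(te_{11})$, so that $n[z]=[\iota(t)]\leq[1]$.
The element $1-\iota(t)=(1-t)\otimes e_{00}$ is Cuntz equivalent in $J_n\otimes M_{n+1}$ to $(1-t)\otimes e_{11}$, and $(1-t)\otimes e_{11}\leq z$.
Hence $[1]\leq[\iota(t)]+[1-\iota(t)]\leq(n+1)[z]$.
\end{proof}

\section{Pureness of relative commutants}
\label{sec:Pure}

In this section, we deduce Theorems~\ref{thmA} and~\ref{thmB}.
We need two known observations, whose short proofs we include.
The first is R{\o}rdam's computation from \cite[Section~4]{Ror04}.

\begin{lma}
\label{prp:FactorPure}
Let $P$ be a \ca.
Suppose that for every separable sub-\ca{} $E\subseteq P$ there is a \stHom{} $\sigma\colon E\otimes\calZ\to P$ with $\sigma(x\otimes 1)=x$ for $x\in E$.
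Then $P$ is pure.
\end{lma}
\begin{proof}
Let $n\geq 1$, and take $z$ from Lemma~\ref{prp:DivZ}.
If $(n+1)[a]\leq n[b]$ in $\Cu(P)$, then this already holds in $\Cu(E)$ for some separable $E\subseteq P$ with $a,b\in E\otimes\calK$.
Tensoring with a fixed positive element preserves direct sums and Cuntz subequivalence, so in $\Cu(E\otimes\calZ)$ we have
\[
[a\otimes 1]\leq(n+1)[a\otimes z]\leq n[b\otimes z]\leq[b\otimes 1].
\]
Applying $\sigma$ gives $[a]\leq[b]$.
Similarly, any $a\in(P\otimes\calK)_+$ lies in $E\otimes\calK$ for some separable $E$, and applying $\sigma$ to $n[a\otimes z]\leq[a\otimes 1]\leq(n+1)[a\otimes z]$ proves almost divisibility.
\end{proof}

\begin{lma}
\label{prp:Quotient}
Quotients of pure \ca{s} are pure.
\end{lma}
\begin{proof}
Let $P$ be pure, and let $\pi\colon P\otimes\calK\to Q\otimes\calK$ be induced by a quotient map.
Every class in $\Cu(Q)$ has the form $[\pi(a)]$ with $a\geq 0$.
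If $x'\ll[\pi(a)]$, then $x'\leq[\pi((a-\varepsilon)_+)]$ for some $\varepsilon>0$.
Using almost divisibility for $[(a-\varepsilon)_+]\ll[a]$ and applying $\pi$, we see that $\Cu(Q)$ is almost divisible.

Next, suppose that $(n+1)[\pi(a)]\leq n[\pi(b)]$, and let $\varepsilon>0$.
Put $a':=a^{\oplus(n+1)}$ and $b':=b^{\oplus n}$, and choose $r$ with $\|\pi(a'-r^*b'r)\|<\varepsilon$.
Then $c:=(a'-r^*b'r-\varepsilon)_+$ lies in $\ker\pi$, and $a'-\varepsilon\leq r^*b'r+c$.
Multiplying on the left and right by $(a'-\varepsilon)_+$ shows that $(a'-\varepsilon)_+\precsim r^*b'r+c$.
Thus
\[
(n+1)[(a-\varepsilon)_+]\leq n[b]+[c]\leq n([b]+[c]),
\]
and so $[(a-\varepsilon)_+]\leq[b]+[c]$.
Applying $\pi$ and letting $\varepsilon\to 0$, we get $[\pi(a)]\leq[\pi(b)]$.
\end{proof}

\begin{thm}
\label{prp:Main}
For a separable \ca{} $A$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A$ is $\calZ$-stable.
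\item $A'\cap A_\calU$ is pure.
\item $F(A)$ is pure.
\end{enumerate}
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2):
Combine Lemma~\ref{prp:Factor}, for $B=A$, with Lemma~\ref{prp:FactorPure}.

(2)$\Rightarrow$(3):
This is a case of Lemma~\ref{prp:Quotient}.

(3)$\Rightarrow$(1):
The algebra $F(A)$ is unital and pure, so every $Z_{n,n+1}$ maps unitally to it by Proposition~\ref{prp:PureDimDrop}.
Apply Corollary~\ref{prp:AbsorbF}(1).
\end{proof}

The nonseparable case has the same proof.
It shows in addition that only subalgebras of $A$ itself have to be tested.

\begin{thm}
\label{prp:MainNonsep}
For an arbitrary \ca{} $A$, the following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $A$ is separably $\calZ$-stable.
\item $B'\cap A_\calU$ is pure for all separable sub-\ca{s} $B\subseteq A_\calU$.
\item $F(B,A)$ is pure for all separable sub-\ca{s} $B\subseteq A_\calU$.
\item $F(B,A)$ is pure for all separable sub-\ca{s} $B\subseteq A$.
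\end{enumerate}
\end{thm}
\begin{proof}
Lemmas~\ref{prp:Factor} and~\ref{prp:FactorPure} give `(1)$\Rightarrow$(2)', Lemma~\ref{prp:Quotient} gives `(2)$\Rightarrow$(3)', and `(3)$\Rightarrow$(4)' is trivial.
Finally, `(4)$\Rightarrow$(1)' follows from Proposition~\ref{prp:PureDimDrop} and Corollary~\ref{prp:AbsorbF}(2).
\end{proof}

\end{document}
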